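\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\op}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Short proofs for saturated triangulation-free\\ convex geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{blocker} is a set of diagonals of a convex $n$-gon that meets every triangulation. It is \emph{saturated} if no proper subset of it is a blocker, or equivalently, if its complement is a saturated triangulation-free convex geometric graph. Garber, Keller, Nissenbaum and Aviram (2025) proved that saturated blockers exist in all sizes from $n-2$ to $n^2/2-O(n\log n)$, and characterized those of size $n-1$.

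We give short, self-contained proofs of both theorems. The first follows from a single recursive inequality, which yields the explicit bound $n^2/2-4n\log_2 n$. The second follows from three cases, determined by the vertices of degree $2$ that no edge of the blocker cuts off. We also show that the order $n\log n$ in the first theorem is optimal.
\end{abstract}

\section{Introduction}

\textbf{Tur\'an-type and saturation problems.} A Tur\'an-type problem asks for the largest graphs that avoid a given family of configurations. Its saturation version, which goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, concerns all the graphs that avoid the family and are maximal under inclusion. Their sizes form the \emph{saturation spectrum}, studied for triangles by Barefoot et al.~\cite{BCFFH}.

\head{From saturated graphs to blockers.} Here the vertices are those of a convex polygon $C$, labelled $0,1,\dots,n-1$ in cyclic order, and the forbidden configurations are the triangulations of $C$. We describe a graph by the diagonals it lacks. A set of diagonals is a \emph{blocker} if it meets every triangulation, and a blocker is \emph{saturated} if it contains no smaller blocker.

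\head{Blockers of minimum size.} Aichholzer et al.~\cite{Aich} proved that the smallest blockers have $n-2$ edges. For $0\le m\le n-3$ and $f\colon\{m+3,\dots,n-1\}\to\{1,\dots,m+1\}$, put
\[
M(m,f)=\{(i,i+2):0\le i\le m\}\ \cup\ \{(x,f(x)):m+3\le x\le n-1\}.
\]
The first set is the \emph{net}, and the edges of the second are the \emph{beams}. The beams from $x<y$ \emph{conflict} if $f(y)\ge f(x)+2$, that is, if they cross and end at non-consecutive vertices of the net. We call $M(m,f)$ \emph{standard} if no two beams conflict. Keller and Stein~\cite{KS}, and independently Ali et al.~\cite{ACTK}, showed that the minimum blockers are the rotations of the standard sets. Ali et al.\ also treated blockers with $n-1$ edges, without separating out the saturated ones.

\head{The results.} We give simpler proofs of the two main theorems of Garber, Keller, Nissenbaum and Aviram~\cite{GKNA}. The first is \cite[Theorem~1.3]{GKNA}, stated there for large $n$ and with an unspecified constant.

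\begin{theorem}\label{thm:spectrum}
For all integers $n\ge4$ and $t$ with $n-2\le t\le \frac{n^2}{2}-4n\log_2 n$, a convex $n$-gon has a saturated blocker with exactly $t$ edges.
\end{theorem}

The second is \cite[Theorem~1.4]{GKNA}, together with its converse.

\begin{theorem}\label{thm:char}
Let $n\ge6$. Up to rotation, the saturated blockers with $n-1$ edges are exactly the sets obtained from a standard set $M(m,f)$ in one of the following ways.
\begin{description}
\item[Type 1 (seagull).] Here $2<\ell<m$, and no beam ends at $\ell$. Replace $(\ell-1,\ell+1)$ by $(\ell-2,\ell+1)$ and $(\ell-1,\ell+2)$.
\item[Type 2 (butterfly).] Here $2<\ell<m-1$, and no beam ends at $\ell$ or $\ell+1$. Replace $(\ell-1,\ell+1)$ and $(\ell,\ell+2)$ by $(\ell-2,\ell+1)$, $(\ell-1,\ell+2)$ and $(\ell,\ell+3)$.
\item[Type 3 (bouquet).] Here $m+3\le k$ and $k+2\le k'\le n-1$, and we have $f(x)\ge\ell$ for $x<k$, $f(x)=\ell$ for $k\le x\le k'$, and $f(x)\le\ell$ for $x>k'$. Replace $(k,\ell)$ and $(k',\ell)$ by $(k,\ell-1)$, $(k',\ell+1)$ and $(k,k')$.
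\end{description}
\end{theorem}

These are the edge sets listed in~\cite{GKNA}, with $i_j=f(m+2+j)$ and $k+t=k'$. Each differs from a minimum blocker in at most five edges, which is the stability result \cite[Corollary~1.5]{GKNA}.

We add a bound, not contained in~\cite{GKNA}, which shows that only the constant $4$ can be improved in the term $4n\log_2n$ of Theorem~\ref{thm:spectrum}.

\begin{proposition}\label{prop:tight}
A saturated blocker has at most $\binom n2-\frac n4\lfloor\log_2n\rfloor$ edges.
\end{proposition}

\head{Relation to the earlier proofs.} In~\cite{GKNA}, Theorem~\ref{thm:spectrum} is proved by covering four ranges of $t$ with four families of blockers. This involves quadratic estimates that depend on $n$ modulo $4$, and three coupled recurrences. We keep the quadrilateral blockers of~\cite{GKNA}, one case of its gluing construction, and the idea of recursive halving, and we prove all that we use. The simplification is to glue two polygons of \emph{every} possible pair of sizes. Moving one vertex between the polygons shifts the resulting interval of sizes by no more than its length, so no gaps arise and one inequality covers the whole range.

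Theorem~\ref{thm:char} is proved in~\cite{GKNA} by inserting a vertex of degree $2$ into a minimum blocker in four kinds of position, and examining the possible neighbors in each. A six-case lemma and a descent to an exhaustive search for $n=6$ then show that nothing was missed. Like \cite{ACTK,GKNA}, we delete a vertex of degree $2$ to reach a minimum blocker, but we need no enumeration of insertions, no descent and no search. They are replaced by a duplication operation (Observation~\ref{obs:dup}), a greedy choice of beams (Lemma~\ref{lem:greedy}), and a comparison between the results of two deletions.

\medskip
Section~\ref{sec:prelim} fixes notation and collects three observations. Theorem~\ref{thm:spectrum} and Proposition~\ref{prop:tight} are proved in Section~\ref{sec:spectrum}, and Theorem~\ref{thm:char} in Section~\ref{sec:char}. These two sections are independent of each other.

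\section{Preliminaries and notations}\label{sec:prelim}

\textbf{Standard definitions.} Throughout, $n\ge4$ and labels are taken modulo $n$. We write $[x,y]$ both for the arc $x,x+1,\dots,y$ and for the polygon it spans, and $\op xy$ for this arc without $x$ and $y$. The \emph{sides} of a diagonal $(x,y)$ are $[x,y]$ and $[y,x]$. The set of segments joining $X$ to $Y$ is denoted by $X\times Y$. A triangulation is identified with its set of diagonals.

Let $B$ be a set of diagonals. The words \emph{neighbor}, \emph{degree} and \emph{leaf} refer to the graph $B$, while \emph{consecutive} refers to the polygon. The diagonal $(v-1,v+1)$ is the \emph{ear-cover} of $v$, and $v$ is \emph{covered} if its ear-cover is in $B$. An \emph{$(n,t)$-blocker} is a saturated blocker of an $n$-gon with $t$ edges.

\head{Free polygons and witnesses.} A polygon spanned by vertices of $C$ is \emph{free} if it has a triangulation disjoint from $B$. Segments and triangles count as free. If a diagonal outside $B$ cuts a polygon into two free pieces, then the polygon is free. The set $B$ is a blocker exactly when $C$ is not free.

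A \emph{witness} for $e\in B$ is a triangulation $T$ of $C$ with $T\cap B=\{e\}$. It exists exactly when both sides of $e$ are free. A blocker is saturated exactly when each of its edges has a witness.

\head{Vertex deletion and duplication.} We write $C-v$ for the polygon on the vertices other than $v$, and $B-v$ for $B$ without the edges at $v$. To \emph{duplicate} a vertex $z$, replace it by two consecutive vertices $z',z''$ and join each of them to all the neighbors of $z$.

\medskip
The first two observations are known; see \cite{Aich} and \cite[Section~3]{KS}. A vertex of a polygon $Q$ is \emph{isolated in $Q$} if no diagonal of $Q$ at this vertex belongs to $B$.

\begin{observation}\label{obs:fan}
A polygon $Q$ with an isolated vertex is free. It is also free if, at some vertex $x$, exactly one diagonal $(x,y)$ of $Q$ is in $B$, and the ear-cover of $y$ in $Q$ is not in $B$. In particular, a blocker has no vertex of degree $0$, and the neighbor of a leaf is covered.
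\end{observation}

\begin{proof}
Take all the diagonals of $Q$ at the given vertex. In the second situation, exchange $(x,y)$ for the ear-cover of $y$.
\end{proof}

\begin{observation}\label{obs:delete}
Every blocker $B$ has at least $n-2$ edges. If $n\ge5$ and $v$ is uncovered, then $B-v$ is a blocker of $C-v$, and hence $\deg(v)\le |B|-(n-3)$.
\end{observation}

\begin{proof}
If $v$ is uncovered and $C-v$ is free, then $C$ is free. The bound follows by induction. For $n=4$ both diagonals are needed. For $n\ge5$, either $B$ contains all $n$ ear-covers, or deleting an uncovered vertex removes at least one edge and leaves a blocker.
\end{proof}

\begin{observation}\label{obs:dup}
Duplicating a vertex of a saturated blocker gives a saturated blocker.
\end{observation}

\begin{proof}
Let $B'$ and $C'$ arise from $B$ and $C$ by duplicating $z$. Contracting the boundary edge $(z',z'')$ turns any triangulation $T'$ of $C'$ into a triangulation of $C$. The latter meets $B$, so $T'$ meets $B'$. Next, let $e\in B'$, and assume by symmetry that $z''$ is not an end of $e$. The polygon $C'-z''$ carries a copy of $B$, in which $e$ has a witness. Adding the ear-cover of $z''$, which is not in $B'$, gives a witness in $C'$.
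\end{proof}

\section{The saturation spectrum}\label{sec:spectrum}

Define the \emph{excess} of a blocker $B$ of an $n$-gon to be $|B|-(n-2)$.

\subsection{The building blocks}

The two constructions below are \cite[Proposition~3.1]{GKNA} and a special case of \cite[Proposition~3.2]{GKNA}, with shorter proofs.

\begin{proposition}\label{prop:quad}
If the vertices of $C$ are split into non-empty arcs $A_1,A_2,A_3,A_4$, in this cyclic order, then $(A_1\times A_3)\cup(A_2\times A_4)$ is a saturated blocker.
\end{proposition}

\begin{proof}
Start with the two diagonals of a quadrilateral, and apply Observation~\ref{obs:dup} repeatedly.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $a,b\ge4$. If an $a$-gon and a $b$-gon have saturated blockers $B_1$ and $B_2$ of excesses $x_1$ and $x_2$, then an $(a+b+2)$-gon has a saturated blocker of excess $(a-2)(b-2)+3+x_1+x_2$.
\end{proposition}

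\begin{proof}
List the vertices in cyclic order as
\[
\underbrace{u-1,\ u,\ u+1}_{L},\quad X_1,\quad \underbrace{v-1,\ v,\ v+1}_{R},\quad X_2,
\]
where $|X_1|=a-2$ and $|X_2|=b-2$. Place $B_1$ on $P_1=[u+1,v-1]$ and $B_2$ on $P_2=[v+1,u-1]$. Let $e_i$ be the diagonal that cuts off $P_i$, and put
\[
B=B_1\cup B_2\cup(X_1\times X_2)\cup\bigl((L\times R)\setminus\{e_1,e_2\}\bigr).
\]
Then $|B|=|B_1|+|B_2|+(a-2)(b-2)+7$, which gives the stated excess. Every triangulation meets $(X_1\times X_2)\cup(L\times R)$ by Proposition~\ref{prop:quad}, and one that contains $e_i$ meets $B_i$. So $B$ is a blocker. We find a witness for each of its edges.

\emph{Edges of $X_1\times X_2$.} The vertex $u$ is isolated in one side, and $v$ in the other.

\emph{Edges of $L\times R$.} Let $(p,q)\in L\times R$ differ from $e_1$. We claim that $[p,q]$ is free. By symmetry assume $p\ne u+1$, so that $u\in[p,q]$. Cut $[p,q]$ along $(u,v-2)\notin B$. Then $u$ is isolated in the piece $[u,v-2]$. The vertex $v-2$ is isolated in the other piece, whose remaining vertices lie in $\{u-1,u\}\cup R$. This proves the claim. Likewise, $[q,p]$ is free whenever $(p,q)\ne e_2$.

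\emph{Edges of $B_i$.} We have just seen that the side of $e_i$ opposite to $P_i$ is free. Since $e_i\notin B$, a witness in $P_i$ extends to a witness in the whole polygon.
\end{proof}

\subsection{Proving the saturation spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $D(n)$ be the largest integer such that the $n$-gon has saturated blockers of all the excesses $0,1,\dots,D(n)$. It suffices to prove that
\begin{equation}\label{eq:goal}
D(n)\ge \tfrac{n^2}{2}-4n\log_2n .
\end{equation}

As in \cite[Lemma~3.3]{GKNA}, apply Proposition~\ref{prop:quad} to arcs of sizes $k$, $k+1$, $n-2k-1-j$, $j$, where $1\le j\le n-2k-2$. The blocker has $k(n-2k-1)+j$ edges. For $k=1$ this gives the excesses $0,\dots,n-5$, and for $k=2$ it gives $n-7,\dots,2n-14$. Together with $D(4)=0$, we get
\begin{equation}\label{eq:start}
D(n)\ge\max\{0,\ n-5,\ 2n-14\}.
\end{equation}
This proves \eqref{eq:goal} for $4\le n\le9$, where its right-hand side is negative.

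Let $n\ge10$. For $a=4,5,\dots,\lfloor n/2\rfloor-1$, put $b=n-2-a$ and $s_a=(a-2)(b-2)+3$. Proposition~\ref{prop:glue} provides every excess from $s_a$ to $s_a+D(a)+D(b)$. By \eqref{eq:start}, there is no gap below or between these intervals:
\[
s_4=2n-13\le D(n)+1,\qquad s_{a+1}-s_a=b-a-1\le b-5\le D(b).
\]
Hence, for the last value of $a$,
\[
D(n)\ge (a-2)(b-2)+3+D(a)+D(b).
\]
Here $4\le a\le b\le n/2$, so induction gives
\[
D(n)\ge (a-2)(b-2)+3+\frac{a^2+b^2}{2}-4(a+b)(\log_2n-1)=\frac{n^2}{2}+5-4(n-2)\log_2n,
\]
and \eqref{eq:goal} follows.
\end{proof}

\subsection{The order $n\log n$ is optimal}

The following is the classical halving argument for two-hop spanners of a path; see~\cite{AS} and \cite[Section~3.1]{LMS}. It is not used elsewhere in the paper.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $B$ be saturated. We claim that every arc of $2^j$ vertices contains at least $j2^{j-1}$ pairs outside $B$. Taking $j=\lfloor\log_2n\rfloor$ then proves the proposition.

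By induction, it suffices to find $2^{j-1}$ such pairs between the first half $X$ and the second half $Y$ of the arc. This is immediate unless some $x\in X$ is a neighbor of every $y\in Y$. In that case, a witness for $(x,y)$ has a triangle $xzy$ with $z\in\op xy$. Since $(x,z)\notin B$, we have $z\in X$, and also $(z,y)\notin B$. So each $y\in Y$ supplies a pair.
\end{proof}

\section{The complete characterization of the $(n,n-1)$-blockers}\label{sec:char}

Section~\ref{sub:obs} contains three lemmas, which also give the known description of the minimum blockers. Section~\ref{sub:nec} shows that every $(n,n-1)$-blocker is of one of the three types, and Section~\ref{sub:suf} proves the converse.

\subsection{Some observations}\label{sub:obs}

\begin{lemma}\label{lem:apex}
Let $0\le m\le n-3$, and for each $m+3\le x\le n-1$ let $(x,g(x))$ be a diagonal with $0\le g(x)\le m+2$. If a triangulation $T$ avoids these diagonals and the net on $[0,m+2]$, then it contains diagonals $(i,x)$ and $(i,y)$ with $m+3\le x<y\le n-1$ and $g(x)<i<g(y)$. In particular, every standard set is a blocker.
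\end{lemma}

\begin{proof}
No diagonal $(i,j)$ of $T$ satisfies $0\le i<j\le m+2$, since one with $j-i$ minimal would belong to the net. So, for $0\le i\le m+1$, the triangle of $T$ on the boundary edge $(i,i+1)$ has a third vertex $x_i\ge m+3$. We have $x_0\ge x_1\ge\dots\ge x_{m+1}$ because $T$ has no crossings, and $g(x_i)\notin\{i,i+1\}$ by assumption. In particular, $g(x_{m+1})<m+1$. Let $i$ be the first index with $g(x_i)<i$. Then $i\ge1$ and $g(x_{i-1})>i$, so we may take $x=x_i$ and $y=x_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $0\le m\le n-3$. If a blocker $B$ contains the net on $[0,m+2]$ and has no edge with both ends in $[m+2,0]$, then it contains a standard set $M(m,f)$.
\end{lemma}

\begin{proof}
For $m+3\le x\le n-1$, let $h(x)$ be the least $h\in\{1,\dots,m+1\}$ such that, for some $y$ with $m+2\le y<x$, the polygon $[h,y]$ is free and $(h,y)\notin B$. The boundary edge $(m+1,m+2)$ shows that $h(x)$ exists. Clearly $h(x)$ is non-increasing in $x$.

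Fix $x$, with $h=h(x)$ and a corresponding $y$. Since $B$ is a blocker, $[y,h]$ is not free. So $x$ has a neighbor in it, necessarily in $[1,h]$. Let $f(x)$ be the largest such neighbor.

We claim that $h(x')\le f(x)+1$ for all $x'>x$. This is clear if $f(x)=h$. Otherwise put $i=f(x)+1\le h$, so that $(i,x)\notin B$. The polygon $[i,x]$ consists of $[h,y]$ and the polygon on $[i,h]\cup[y,x]$, in which $x$ is isolated. So $[i,x]$ is free, and the claim follows. Thus $f(x')\le h(x')\le f(x)+1$, and no two beams conflict.
\end{proof}

In a blocker with an uncovered vertex, a \emph{run} is a maximal arc of covered vertices. The next argument is the one used for nets in \cite[Section~4]{KS}.

\begin{lemma}\label{lem:runs}
At most one run of a blocker is immediately followed by a leaf, and at most one is immediately preceded by a leaf.
\end{lemma}

\begin{proof}
Suppose that distinct leaves $x,y$ follow runs. They are uncovered, and their neighbors are $x-2$ and $y-2$. By Observation~\ref{obs:fan}, the vertices $x-1,x-2,y-1,y-2$ are all covered, so none of them is $x$ or $y$. Hence $(x,y)$ is a diagonal outside the blocker, $x$ is isolated in $[x,y]$, and $y$ is isolated in $[y,x]$. Then $C$ is free, a contradiction. The second statement is symmetric.
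\end{proof}

\begin{corollary}[\cite{ACTK,KS}]\label{cor:min}
For $n\ge5$, a blocker with $n-2$ edges can be rotated into \emph{normal form}: a standard set $M(m,f)$ with $m\ge1$ whose covered vertices are exactly $1,\dots,m+1$. Consequently:
\begin{enumerate}
\item[(a)] its uncovered vertices are leaves;
\item[(b)] its covered vertices form an arc, which omits at least two vertices;
\item[(c)] every edge between two covered vertices is an ear-cover.
\end{enumerate}
\end{corollary}

\begin{proof}
At least two of the $n$ ear-covers are missing. The uncovered vertices are leaves by Observation~\ref{obs:delete}, so their neighbors are covered. By Lemma~\ref{lem:runs} there is a single run, say $[1,m+1]$. Here $m\ge1$, because $2$ is the neighbor of the leaf $0$. Lemma~\ref{lem:greedy} gives a standard subset $M(m,f)$, which accounts for all $n-2$ edges.
\end{proof}

\subsection{Every $(n,n-1)$-blocker is of one of the three types}\label{sub:nec}

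Let $B$ be an $(n,n-1)$-blocker with $n\ge6$. It has an uncovered vertex, and by Observations~\ref{obs:fan} and~\ref{obs:delete} every such vertex has degree $1$ or $2$. Call an uncovered vertex of degree $2$ \emph{heavy}. We use three facts, immediate from these observations and the definitions.
\begin{enumerate}
\item[(H1)] If $v$ is heavy, then $B-v$ is a minimum blocker of $C-v$. A vertex of $C-v$ other than $v\pm1$ is covered in $B-v$ exactly when it is covered in $B$.
\item[(H2)] If an edge of $B$ joins two uncovered vertices, then both are heavy.
\item[(H3)] In a polygon with at least five vertices, a vertex consecutive to two covered vertices has degree at least $2$.
\end{enumerate}
The reflection $i\mapsto m+2-i$ preserves each of the three types, so we may reflect $B$ as well as rotate it.

\subsubsection{First case: at most one heavy vertex}

\begin{proposition}\label{prop:one}
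If $B$ has at most one heavy vertex, then it is of Type 1.
\end{proposition}

\begin{proof}
By (H2), no edge joins two uncovered vertices. In particular, there is a run. If there were only one, then $B$ would contain a standard set, contrary to saturation. Indeed, Lemma~\ref{lem:greedy} applies if at least two vertices are uncovered, and otherwise $B$ contains $n-2$ consecutive ear-covers.

By Lemma~\ref{lem:runs}, there are therefore exactly two runs, and a heavy vertex $\ell$ follows one and precedes the other. The second gap between the runs consists of leaves, so it has at least two vertices by (H3). Label the runs $[1,\ell-1]$ and $[\ell+1,m+1]$, where $m\le n-3$. The neighbors of $\ell$ are $\ell\pm2$. They are covered, so $2<\ell<m$.

By Lemma~\ref{lem:greedy}, $B\cup\{(\ell-1,\ell+1)\}$ contains a standard set $M(m,f)$. No beam ends at $\ell$, whose only neighbors are $\ell\pm2$. In $B-\ell$, the vertices $\ell\pm2$ are covered and $0$ is not. By Corollary~\ref{cor:min}(b), $\ell\pm1$ are covered there too, that is, $(\ell-2,\ell+1),(\ell-1,\ell+2)\in B$. We have found all $n-1$ edges of $B$, and they form a set of Type 1.
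\end{proof}

\subsubsection{Second case: two consecutive heavy vertices}

\begin{proposition}\label{prop:two}
If $v$ and $v+1$ are heavy, then $B$ is of Type 2 or Type 3.
\end{proposition}

\begin{proof}
Identify $v$ and $v+1$ to one vertex $z$. Then $M=B-v$ and $M'=B-(v+1)$ are minimum blockers of the same $(n-1)$-gon, and they agree outside the edges at $z$. In both, $z$ has degree $2$ and is therefore covered.

We claim that $M=M'$. Otherwise, let $(z,y)\in M\setminus M'$. Since $y$ also has a neighbor in $M'$, it has degree at least $2$ in $M$, and is covered in $M$. By Corollary~\ref{cor:min}(c) we may assume that $y=z+2$. The ear-cover of $y$ does not contain $z$, so it lies in $M'$ too. Thus $z$ and $z+2$ are covered in $M'$ while $z+1$ is not, contrary to Corollary~\ref{cor:min}(b).

So $B$ arises from $M$ by duplicating $z$, and it remains to read off its type. Write $M=M(m,f)$ in normal form on the vertices $0,\dots,n-2$, reflected so that $z\le m+2-z$.

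If $z\ge3$, then both edges at $z$ belong to the net, and $B$ is of Type 2 with $\ell=z$.

If $z=2$, then $m\ge2$ and no beam ends at $2$. No beam ends at $1$ either. Otherwise the last beam would end at $1$, as there are no conflicts, and it would cover $0$. We may thus regard $(0,2)$ as the last beam and lower all labels by one. This presents $M$ as a standard set with $m\ge1$ and $z=1$, which is all that the next paragraph uses.

If $z=1$, then its edges are $(1,3)$ and a single beam $(x,1)$. As there are no conflicts, all the vertices of $[x+1,0]$ are joined to $2$. Label the vertices of $B$ so that the two copies of $z$ become $n-1$ and $0$. Then $B$ is of Type 3 with $\ell=1$, $k=x-1$ and $k'=n-1$.
\end{proof}

\subsubsection{Third case: several heavy vertices, no two consecutive}

\begin{proposition}\label{prop:three}
If $v\neq w$ are heavy and no two heavy vertices are consecutive, then $B$ is of Type 3.
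\end{proposition}

\begin{proof}
By (H1), $w$ is uncovered in $B-v$. So it is a leaf there, and $(v,w)\in B$. Let $a$ be the other neighbor of $v$, and $b$ the other neighbor of $w$. The vertex $b$ is covered in $B-v$ by Observation~\ref{obs:fan}. It is also covered in $B$: otherwise it would be heavy by (H2), hence different from $v\pm1$, contradicting (H1). Likewise, $a$ is covered in $B$, and hence in $B-v$. So the arc $K$ of covered vertices of $B-v$ contains $a$ and $b$, but not $w$. Reflect so that $a\in\op wv$.

\smallskip\noindent\emph{Step 1: the cyclic order is $v,w,a,b$, and $\op ab\ne\emptyset$.}
Suppose that $b\in\op vw$. Since $(b,w)$ is a diagonal, $v+2$ lies in $\op vw$ and is not a neighbor of $v$. So $v+1$ is uncovered in $B$, and in particular $v+1\ne b$. Now $K$ contains $[a,b]\setminus\{v\}$, which includes $v-1$ and $v+2$. By (H3) applied to $B-v$, the vertex $v+1$ is heavy, a contradiction. Hence $b\in\op wv$.

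A witness for $(v,w)$ has a triangle $vwz$ with $z\in\op wv$. Then $z\ne a,b$, and $[w,z]$ and $[z,v]$ are free. If $a\in\op zv$, then $w$ is the only neighbor of $v$ in $[v,z]$. As $w$ is uncovered, $[v,z]$ is free by Observation~\ref{obs:fan}, and so is $C$, a contradiction. Thus $a\in\op wz$, and symmetrically $b\in\op zv$.

\smallskip\noindent\emph{Step 2: $\op ab$ is a single vertex $\ell$, and all the vertices of $\op vw$ are leaves joined to $\ell$.}
By Step 1, $v-2$ is not a neighbor of $v$. So $v-1$ is uncovered in $B$, hence it is a leaf and differs from $b$. If $K$ met $\op vw$, it would contain $v-2$ and $v+1$, contrary to (H3) at $v-1$. So the vertices of $\op vw$ are leaves of $B-v$, and thus of $B$.

Let $x\in\op vw$ and $y\in\op ab$. Then $w$ is isolated in $[x,y]$ and $v$ is isolated in $[y,x]$, which forces $(x,y)\in B$. Since $x$ is a leaf, there is only one such $y$.

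\smallskip\noindent\emph{Step 3: the remaining edges.}
We have $v-1\notin K$, because the only neighbor of $v+1$ is $\ell\ne v-2$. Also $w+1\notin K$, because $b\ne w+2$. Hence $K\subseteq[w+2,v-2]$, and by (H1), $K$ consists of the vertices of this arc that are covered in $B$. By symmetry, $K$ is also the set of covered vertices of $B-w$.

Label $K=[1,m+1]$, so that $m+3\le v<w\le n-1$, and apply Corollary~\ref{cor:min} to both $B-v$ and $B-w$. It shows that $B$ consists of the net on $[0,m+2]$, the edge $(v,w)$, and one beam from each vertex of $[m+3,n-1]$. It also shows that the only conflict is between $(v,\ell-1)$ and $(w,\ell+1)$. Comparing with these two beams, we see that the beams before $v$ end at vertices $\ge\ell$, and those after $w$ end at vertices $\le\ell$. So $B$ is of Type 3 with $k=v$ and $k'=w$.
\end{proof}

\subsection{Completing the characterization}\label{sub:suf}

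\begin{proof}[Proof of Theorem~\ref{thm:char}]
Propositions~\ref{prop:one}--\ref{prop:three} prove one direction. Conversely, a set $B$ of any of the three types has $n-1$ edges, and we show that it is a saturated blocker. Note that if $B\setminus\{e\}$ is a blocker for some $e\in B$, then its uncovered vertices are leaves, by Corollary~\ref{cor:min}(a).

\emph{Type 1.} A triangulation containing $(\ell-1,\ell+1)$ meets $B-\ell$, which is a standard set of $C-\ell$. Any other triangulation meets $M(m,f)$ in an edge of $B$. So $B$ is a blocker. Suppose that $B\setminus\{e\}$ is one too. Since $\ell$ is uncovered and has neighbors $\ell\pm2$, we may assume that $e=(\ell,\ell+2)$. But then $\ell+1$ is uncovered and has the two neighbors $\ell-2$ and $\ell+3$, a contradiction.

\emph{Type 2.} Identifying $\ell$ and $\ell+1$ gives a standard set, from which $B$ arises by duplication. Apply Observation~\ref{obs:dup}.

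\emph{Type 3.} Let $g$ agree with $f$, except that $g(k)=\ell-1$ and $g(k')=\ell+1$. The only pair $x<y$ with $g(y)\ge g(x)+2$ is $k,k'$. By Lemma~\ref{lem:apex}, a triangulation avoiding $B$ would contain $(\ell,k)$ and $(\ell,k')$. It would then contain either $(k,k')$ or some $(\ell,x)$ with $k<x<k'$, and all of these are in $B$. So $B$ is a blocker. Suppose that $B\setminus\{e\}$ is one too. Both $k$ and $k'$ are uncovered and have degree $2$ in $B$, so $e=(k,k')$. But with respect to $B\setminus\{e\}$, the vertex $k$ is isolated in $[\ell,k]$ and $k'$ is isolated in $[k,\ell]$. Since $(k,\ell)\notin B$, this makes $C$ free, a contradiction.
\end{proof}

\end{document}
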